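\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rq}[Th]{Remark}
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\Fl}{F^{\mathrm{lin}}}
\newcommand{\Fp}{F^{\mathrm{p}}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\sa}{\mathsf{a}}

\title{The sharp decay threshold on the electromagnetic field for the dispersion of the solutions to the Vlasov-Maxwell system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast the initial electromagnetic field must decay for a three-dimensional relativistic plasma to disperse at the linear rate. For a small particle density, we prove global existence and the $t^{-3}$ decay of the charge density as soon as $|x|^{1/2}\nabla F_0$ belongs to $L^2$ in a dyadically summable sense. This condition is scale invariant, involves one derivative only and allows large fields. We then consider dispersive solutions of any size. If their field is perturbed in a Sobolev norm whose energy carries the weight $|x|^\gamma$, with $\frac23<\gamma\le1$, the charge density decays as $t^{-3\gamma}$. This exponent is optimal, and the rate $t^{-3}$ fails for every weight which is $o(|x|)$. The proofs rely on a decomposition of the radiation into plane waves and on a normal form for pairs of characteristics. No vector field is commuted with the equations.
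\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this article is to find the weakest decay assumption on the electromagnetic field under which a collisionless plasma disperses. For one species of particles, of unit mass and charge, the Vlasov-Maxwell (VM) system reads
\begin{align}
&\partial_tf+\widehat v\cdot\nabla_xf+(E+\widehat v\times B)\cdot\nabla_vf=0,\label{VM1}\\
&\partial_tE=\nabla\times B-\int_{\R^3}\widehat vf\,dv,\qquad \nabla\cdot E=\rho:=\int_{\R^3}f\,dv,\\
&\partial_tB=-\nabla\times E,\hspace{2.75cm}\nabla\cdot B=0,\label{VM3}
\end{align}
where
\begin{itemize}
\item $v^0=\sqrt{1+|v|^2}$ and $\widehat v=v/v^0$ are the energy and the velocity of a particle of momentum $v\in\R^3$,
\item $f(t,x,v)\ge0$ is the distribution of the particles and $F=(E,B)$ is the electromagnetic field.
\end{itemize}

\subsection{Small data results}

Glassey and Strauss \cite{GS87} showed that small compactly supported data give global solutions with $\rho\lesssim t^{-3}$, which is the rate of free transport. The support restrictions were removed by Schaeffer \cite{Sc} in $v$, then by Bigorgne \cite{dim3} and Wang \cite{Wang} in both variables. Wei and Yang \cite{WY} allowed large fields satisfying
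\begin{equation}\label{symbol}
|\nabla^kF_0(x)|\lesssim(1+|x|)^{-2-k},\qquad k\le2.
\end{equation}
Modified scattering was obtained in \cite{scat,PB,Br}.

Our starting point is the work \cite{ext} of Bigorgne, who asked how little decay of the field is needed. He assumed that $\int(1+|x|)^{2k}|\nabla^kF_0|^2dx$ is small for $k\le11$, so that the energy itself carries no weight, and he described the solution in the exterior of a light cone. There, the weak decay of the field is compensated by the fast decay of the particle density. No such compensation is available in the interior, where all the particles eventually are.

In all these results each derivative of the field gains a power of $|x|$, or the field is explicit outside a ball. This prevents radiation coming from far away from focusing inside the plasma at late times.

\subsection{Previous works on large or rough solutions}

Rein \cite{Rein} proved that large solutions with suitably decaying fields are stable under localized perturbations. Solutions with a large density at one given time were constructed in \cite{BCP}. Cheverry and Ibrahim \cite{CI} obtained local well-posedness for $(f_0,F_0)\in L^\infty\times H^1$, with compact momentum support, by means of the Radon transform. The recent preprint \cite{OAI} establishes global regularity for compactly supported $f_0$ and smooth finite energy fields of any size. We do not use it, but it makes the long time behavior for such fields a natural question.

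\subsection{Statement of the main results}

An initial data set is a pair $(f_0,F_0)$, where $f_0\ge0$ is a Schwartz function and $F_0\in H^\infty:=\bigcap_kH^k(\R^3)$ satisfies $\nabla\cdot E_0=\rho_0$ and $\nabla\cdot B_0=0$. We write
$$F=\Fl+\Fp,$$
where $\Fl$ solves the vacuum Maxwell equations with data $(E_0-\nabla\Delta^{-1}\rho_0,B_0)$. We set $\tau_+=1+t+|x|$, $\tau_-=1+|t-|x||$, $D_0=\{|x|<2\}$ and $D_j=\{2^j\le|x|<2^{j+1}\}$ for $j\ge1$.

\begin{Th}\label{th1}
There exist absolute constants $q,\delta>0$ such that, for all $\Lambda>0$ and $J\ge1$, there are $\epsilon_0,C>0$ with the following property. Let $\epsilon\le\epsilon_0$ and let $(f_0,F_0)$ be an initial data set satisfying
$$\sum_{j\ge0}2^{\frac j2}\|\nabla F_0\|_{L^2(D_j)}\le\Lambda,\qquad\sum_{j\ge J}2^{\frac j2}\|\nabla F_0\|_{L^2(D_j)}\le\delta,\qquad f_0\le\frac{\epsilon}{(1+|x|+|v|)^q}.$$
Then the solution of \eqref{VM1}-\eqref{VM3} is global and has the following properties.
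\begin{itemize}
\item Decay of the charge density: $\rho\le C\epsilon\,\tau_+^{-3}$ on $\R_+\times\R^3$.
\item Decay of the field generated by the particles: $|\Fp|\le C\epsilon\,\tau_+^{-1}\tau_-^{-1}$ on $\R_+\times\R^3$.
\item Asymptotics: along the characteristic issued from $z=(x,v)$, the momentum is bounded by $C(1+|x|+|v|)$ and has a limit $V_\infty(z)$. For all $|y|<1$,
$$\lim_{t\to+\infty}t^2\Fp(t,ty)=\int_{\R^6}\mathcal K\big(y,\widehat V_\infty(z)\big)f_0(z)\,dz,$$
where $\mathcal K(y,w)$ is the field at $(1,y)$ of a unit charge moving along the line $x=tw$.
\end{itemize}
\end{Th}

\begin{Rq}
If the first sum is finite, the second condition holds for some $J$, so the field may be arbitrarily large. The homogeneous version of this sum is invariant under the scaling $(\lambda^2f(\lambda t,\lambda x,v),\lambda F(\lambda t,\lambda x))$ of the system. It is finite if $|\nabla F_0|\lesssim(1+|x|)^{-2-\kappa}$ with $\kappa>0$, which improves \eqref{symbol} by almost one power. It is also controlled by the single term $k=1$ of the norm of \cite{ext}. The smoothness of the data and the finiteness of the energy are used only qualitatively.
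\end{Rq}

The next two results concern solutions which need not be small.

\begin{Def}
A global solution is \emph{dispersive} if $f_0$ and $\Fl(0)$ are compactly supported, $|v|$ is bounded on the support of $f$, and $(1+t)^3\rho$ is bounded.
\end{Def}

Small dispersive solutions are given by Theorem \ref{th1}, and large spherically symmetric ones by \cite{Pank}. For a sequence of weights $m_j\ge1$, let
$$\|G_0\|_{m,k}:=\sum_{j\ge0}\sqrt{m_j}\,\|G_0\|_{H^k(D_j)},\qquad\|G_0\|_\gamma:=\sum_{j\ge0}2^{\frac{\gamma j}2}\|G_0\|_{H^5(D_j)}.$$
A \emph{perturbation} is a pair $G_0\in H^\infty$ of divergence free vector fields.

\begin{Th}\label{th2}
Let $(f_0,F_0)$ be the data of a dispersive solution and $\frac23<\gamma\le1$. There exist $\epsilon_0,C>0$ such that, for any perturbation with $\|G_0\|_\gamma\le\epsilon_0$, the solution with data $(f_0,F_0+G_0)$ is global, satisfies $|v|\le C$ on the support of $f$, and
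$$\forall\,t\ge0,\qquad\|\rho(t)\|_{L^\infty}\le C(1+t)^{-3\gamma}.$$
If $G_0$ is moreover compactly supported, this solution is dispersive.
\end{Th}

Both theorems are sharp.

\begin{Th}\label{th3}
Let $(f_0,F_0)$ be the data of a dispersive solution with $f_0\ne0$. Let $m_j=o(2^j)$, $k\in\mathbb N$ and $\epsilon>0$. There exists a perturbation, with $\|G_0\|_{m,k}\le\epsilon$ and $\|G_0\|_{m,n}<\infty$ for all $n$, such that the solution with data $(f_0,F_0+G_0)$ is global and
$$\limsup_{t\to+\infty}\,t^3\|\rho(t)\|_{L^\infty}=+\infty.$$
If $m_j=2^{\gamma j}$ with $\frac23<\gamma<1$, one can arrange that $\limsup t^\beta\|\rho(t)\|_{L^\infty}=+\infty$ for all $\beta>3\gamma$.
\end{Th}

\begin{Rq}
In particular, the weight $2^{j/2}$ of Theorem \ref{th1} cannot be replaced by any $o(2^{j/2})$, even for small fields with any number of derivatives under control. For $\frac23<\gamma\le1$, the worst decay exponent near a nontrivial dispersive solution is exactly $3\gamma$.
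\end{Rq}

\begin{Rq}
Let us state what is not proved here. We do not optimize $q$, and our decay assumption on $f_0$ is stronger than those of \cite{ext,WY}. We prove no modified scattering statement for $f$ and no upper bound for $\gamma\le\frac23$. Nor do we address the asymptotics of arbitrary large solutions.
\end{Rq}

\subsection{Main ingredients of the proof}

As in \cite{GS87}, we bound $\rho$ by showing that two characteristics which meet at time $t$ have close momenta. From \cite{WY} we borrow the dyadic decomposition of $f_0$, and the observation that the field only has to be Lipschitz up to an additive error. Our difficulty is that $\Fl$ obeys no useful pointwise bound. Under the assumptions of Theorem \ref{th1}, even its $L^\infty$ norm is not controlled.

\subsubsection{Integrating plane waves along characteristics}

Waves behave better once integrated along timelike curves, a fact used in \cite{Pal,CI}. We write $\Fl$ as a superposition of plane waves with profiles $e(u,\omega)$, where $u=t-\omega\cdot x$. Such a wave moves the momentum of any particle, on the mass hyperboloid, at the speed $|e|\,du/dt$. Hence the $L^1$ norm of $e$ bounds the total variation of every momentum.

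\subsubsection{A normal form for pairs of characteristics}

The difference of the forces on two particles seems to require a derivative of $e$. It is in fact a total derivative, up to quadratic terms. After a normal form in the spirit of \cite{Sh}, the radiation acts on the separation $\xi$ as a force of size $|e|^2|\xi|$. This is negligible when $\int u|e|^2du$ is small, which explains the weight. Both $\int|e|du$ and $\int u|e|^2du$ are Lorentz invariant, so fast particles can be treated in their rest frame.

\subsubsection{Focusing}

The quadratic force is the ponderomotive force of plasma physics \cite{GM}. A pulse of energy $\nu$ which focuses in a unit region at time $T$ changes the velocities by about $\nu$, and its weighted energy is $T^\gamma\nu$. The local velocity spread of the plasma is only $1/T$. We shape the pulse into a lens without aberrations up to a high order, which produces a density close to $\nu^3\approx T^{-3\gamma}$.

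\subsection{Structure of the paper}

Section \ref{sec2} gives the representations of $\Fp$ and $\Fl$, and Section \ref{sec3} the estimates on characteristics. Theorem \ref{th1} is proved in Sections \ref{sec4} to \ref{sec6}. Sections \ref{sec7} and \ref{sec8} contain the proofs of Theorems \ref{th2} and \ref{th3}.

\section{Preliminaries}\label{sec2}

\subsection{Basic notations and local theory}

By \cite[Theorem 1.4 and the remark following it]{LS}, an initial data set launches a unique maximal smooth solution on an interval $[0,T^*[$, with $F\in L^\infty_{\mathrm{loc}}H^k$ for all $k$. If $T^*<\infty$, then $F$ is unbounded on $[0,T^*[\times\R^3$. For compactly supported $f_0$, we also use two standard consequences of the energy estimates. The first is finite speed of propagation. The second is that, on a compact time interval, a small $H^5$ perturbation of $F_0$ gives a solution which is uniformly close to $(f,F)$.

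We denote by $(X(t,z),V(t,z))$ the characteristic issued from $z=(x,v)$, and we set $W=\widehat V=\dot X$. Then
$$\dot W=\J(W)F(t,X),\qquad\J(w)F:=\sqrt{1-|w|^2}\,\big(E+w\times B-(w\cdot E)w\big).$$
Let $d\mu=f_0(z)dz$. For $S\subset\R^6$, we call $\rho_S$ the spatial density of the particles issued from $S$. For $t<0$, we set by convention $X=x$ and $W=0$.

\subsection{The field generated by the particles}

Given $(t,x)$, let $s_*(z)$ be the retarded time, defined by $t-s_*=|x-X(s_*,z)|$, and let $Y:=x-X(s_*,z)$. The flux of particles through the backward light cone satisfies, for $\Phi\ge0$,
\begin{equation}\label{flux}
\int_S\Phi(X(s_*))\,d\mu\le2\int_{\R^3}\Phi(y)\rho_S(t-|x-y|,y)\,dy.
\end{equation}
Written along the characteristics, the Glassey-Strauss formula \cite{GS86} is the Li\'enard-Wiechert formula $\Fp=F^T+F^S+F^D$, where
\begin{gather}
F^T=\int K_2(Y,W(s_*))\,d\mu,\qquad F^S=\int_{s_*>0}K_1(Y,W(s_*))F(s_*,X(s_*))\,d\mu,\label{LW}\\
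F^D=\frac1t\int_{|y-x|=t}\int_{\R^3}K_0(x-y,\widehat v)f_0(y,v)\,dv\,dS_y.\nonumber
\end{gather}
The kernel $K_k(y,w)$ is smooth for $y\ne0$, $|w|<1$, and homogeneous of degree $-k$ in $y$. On $|y|=1$, it is bounded together with its first derivatives by a power of $(1-|w|)^{-1}$. The kernel $K_2$ is the field of a uniformly moving unit charge. The free wave with data $(\nabla\Delta^{-1}\rho_0,0)$ accounts for the part $s_*<0$ of $F^T$ and for a part of $F^D$.

If $f_0$ is compactly supported and the momenta stay bounded, \eqref{LW} and Gr\"onwall's lemma bound $F$ on bounded time intervals. The solution can then be continued.

\begin{Lem}\label{kernel}
Let $k\in\{1,2\}$ and $Y,Y':S\to\R^3$. Assume that, for all $r>0$, the sets $\{|Y|\le r\}$ and $\{|Y'|\le r\}$ have measure at most $Q\min(1,r/L)^3$. Then $\int_S|Y|^{-k}d\mu\lesssim QL^{-k}$. If moreover $|Y-Y'|\le h$, and if $K(\cdot,z)$ is homogeneous of degree $-k$ with $C^1(\Sp)$ norm at most $1$, then
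$$\int_S|K(Y,z)-K(Y',z)|\,d\mu\lesssim QL^{-k-1}h\log(2+L/h).$$
\end{Lem}
\begin{proof}
The first bound follows by summing over dyadic values of $|Y|$, and it implies the second one if $h\ge L$. Let $h<L$. On $\{|Y|\le2h\}$, we estimate the two terms separately and get $QL^{-3}h^{3-k}$. Elsewhere the integrand is $O(h|Y|^{-k-1})$, and we sum dyadically again.
\end{proof}

\subsection{The plane wave decomposition}

Let $G$ be the vacuum solution whose data is a perturbation $G_0=(E_0,B_0)$. The next lemma is the translation representation of \cite{LP}.

\begin{Lem}\label{planewave}
There is a function $a(u,\omega)\perp\omega$ on $\R\times\Sp$ such that, with $e=\partial_ua$,
$$G(t,x)=\int_{\Sp}(e,\omega\times e)(t-\omega\cdot x,\omega)\,d\omega.$$
For all $k\in\mathbb N$ and $U\ge0$, we have $\|\partial_u^ka\|_{L^2(\{|u|\ge U\}\times\Sp)}\lesssim\|\nabla^kG_0\|_{L^2(|x|\ge U)}$.
\end{Lem}
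\begin{proof}
Let $\mathcal Rg(s,\omega)$ be the integral of $g$ over the plane $\omega\cdot x=s$, and set
$$a(u,\omega):=\frac1{8\pi^2}\big(\partial_s\mathcal RE_0-\omega\times\partial_s\mathcal RB_0\big)(-u,\omega).$$
We have $\omega_i\partial_s\mathcal R=\mathcal R\partial_i$, so $\partial_s\mathcal RE_0$ and $\partial_s\mathcal RB_0$ are orthogonal to $\omega$. Each plane wave therefore solves the Maxwell equations. Their sum equals $G_0$ at $t=0$, by the inversion formula $g(x)=-\frac1{8\pi^2}\int\partial_s^2\mathcal Rg(\omega\cdot x,\omega)d\omega$ and since the cross terms are odd in $\omega$. Finally, $\partial_s\mathcal R$ is a multiple of an $L^2$ isometry, and $\partial_s\mathcal Rg$ on $\{|s|\ge U\}$ only depends on $g$ on $\{|x|\ge U\}$.
\end{proof}

In order to estimate $F^S$, we need the trace of $G$ on backward light cones.

\begin{Lem}\label{cone}
Fix $(t,x)$ and $U\ge1$. Let $\widetilde G(y)=G(t-|x-y|,y)$ and $\Omega=\{y\,/\,t-|x-y|-|y|\ge2U\}$. Then $\|\widetilde G\|_{L^6(\R^3)}\lesssim\|\nabla G_0\|_{L^2}$ and, for all $r>0$,
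$$\|\widetilde G\|_{L^6(\Omega)}\lesssim\|\nabla G_0\|_{L^2(|y|\ge U)},\qquad\|\widetilde G\|_{L^2(\Omega\cap B(x,r))}\lesssim r^{\frac12}\|G_0\|_{H^1(|y|\ge U)}.$$
\end{Lem}
\begin{proof}
For a solution $\phi$ of the wave equation, $\|\nabla\widetilde\phi\|_{L^2}^2$ is the energy flux through the cone. Hence $\|\widetilde\phi\|_{L^6}\lesssim\|\nabla_{t,x}\phi(0)\|_{L^2}$, which gives the first bound.

Let $\chi$ be a cutoff at scale $U$ which vanishes on $|y|\le U$ and equals $1$ on $|y|\ge\frac32U$. Let $\phi$ solve the wave equation with $\phi(0)=\chi G_0$ and $\partial_t\phi(0)=(\nabla\times(\chi B_0),-\nabla\times(\chi E_0))$. By Huygens' principle, $\widetilde\phi=\widetilde G$ on $\Omega$. The second bound then follows from Hardy's inequality on $\{|y|\ge U\}$. For the third one, use $\sup_s|\phi(s,y)|^2\le\int_\R(|\phi|^2+|\partial_s\phi|^2)ds$ and the classical local energy estimate $\int_\R\int_{B(x,r)}|e^{is|\nabla|}g|^2dyds\lesssim r\|g\|^2_{L^2}$ (see \cite{AH}).
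\end{proof}

\section{Estimates along the characteristics}\label{sec3}

\subsection{The motion in a plane wave}

We view momenta as points of the mass hyperboloid, with its Lorentz invariant metric $|\dot V|_{\mathbb H}^2=|\dot V|^2-|\dot V^0|^2$. We have $|\dot W|\le|\dot V|_{\mathbb H}\le|\dot V|\le V^0|\dot V|_{\mathbb H}$.

Along a characteristic, the phase $u_\omega=t-\omega\cdot X$ is increasing. The Lorentz force of the plane wave $(e,\omega\times e)$ is $\dot u_\omega e+(W\cdot e)\omega$, and its power is $W\cdot e$. Since $e\perp\omega$, its hyperbolic norm is exactly $\dot u_\omega|e|$. If $e$ is the profile of $\Fl$, we obtain
\begin{equation}\label{length}
|\dot V|_{\mathbb H}\le\int_{\Sp}|e(u_\omega,\omega)|\,\dot u_\omega\,d\omega+2|\Fp|,\qquad|\dot V^0|\le V^0\int_{\Sp}|e(u_\omega,\omega)|\,\dot u_\omega\,d\omega+|\Fp|.
\end{equation}
We define the matrix $M_\omega(w)$, smooth for $|w|<1$, by $\J(w)(e,\omega\times e)=(1-\omega\cdot w)M_\omega(w)e$. The acceleration due to a plane wave is thus $M_\omega(W)\frac d{dt}a(u_\omega,\omega)$.

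A boost of Lorentz factor $\Gamma$ turns a plane wave into a plane wave of phase $u'=u/\varkappa$, where $\varkappa^{\pm1}\le2\Gamma$. As $|e|du$ is a hyperbolic length, the new profile satisfies $|e'(u')|=\varkappa|e(\varkappa u')|$. Consequently,
\begin{equation}\label{invariance}
|e'|\,du'=|e|\,du,\qquad u'|e'|^2du'=u|e|^2du.
\end{equation}

\subsection{Pairs of characteristics}

\begin{Lem}\label{ode}
Let $0<t_0<t_1$ and $\xi,\pi\in C^1([t_0,t_1])$ satisfy $\xi(t_1)=0$ and
$$|\dot\xi-\pi|+t|\dot\pi|\le k(t)\big(|\xi|+t|\pi|\big)+g(t),$$
where $k,g\ge0$ and $\int_{t_0}^{t_1}k\le\frac1{10}$. Then $t_1|\pi(t_1)|\le10\big(|\xi(t_0)|+t_0|\pi(t_0)|+\int_{t_0}^{t_1}g\big)$.
\end{Lem}
\begin{proof}
Let $\zeta=\xi-t\pi$, $D=\sup(|\xi|+t|\pi|)$ and $I=\frac D{10}+\int g$. Since $\dot\zeta=\dot\xi-\pi-t\dot\pi$, we have $|\zeta|\le|\zeta(t_0)|+I$. As $t_1|\pi(t_1)|=|\zeta(t_1)|$,
$$t|\pi(t)|\le t_1|\pi(t_1)|+\int_t^{t_1}s|\dot\pi|\,ds\le|\zeta(t_0)|+2I.$$
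Hence $D\le3|\zeta(t_0)|+5I$, and we absorb the term $D/2$.
\end{proof}

The following result is the heart of the proof of Theorem \ref{th1}.

\begin{Pro}\label{pair}
There is an absolute constant $\delta_0\in\,]0,1]$ such that the following holds. Let $1\le t_0<t_1$. Let $G=\int_{\Sp}(e_\omega,n_\omega\times e_\omega)(t-n_\omega\cdot x)d\omega$ be a superposition of smooth plane waves, of directions $n_\omega$, such that
$$\int_{\Sp}\Big(\|e_\omega\|_{L^1(u\ge t_0/2)}+\|u^{\frac12}e_\omega\|_{L^2(u\ge t_0/2)}\Big)d\omega\le\delta_0.$$
For $i=1,2$, let $X_i$ satisfy on $[t_0,t_1]$
$$\dot X_i=W_i,\qquad\dot W_i=\J(W_i)G(t,X_i)+h_i(t),\qquad|W_i|\le\tfrac12,\qquad|X_i|\le\tfrac t2.$$
Let $\xi=X_1-X_2$. Assume that $\xi(t_1)=0$ and that, for some $H\le\delta_0t_0^{1/2}$ and $g\ge0$,
$$|h_1|\le Ht^{-2},\qquad|h_1-h_2|\le Ht^{-\frac52}\big(|\xi|+t|\dot\xi|\big)+t^{-1}g(t).$$
Then $t_1|\dot\xi(t_1)|\le C\big(t_0+\int_{t_0}^{t_1}g\big)$, where $C$ is an absolute constant.
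\end{Pro}
\begin{proof}
All the constants of this proof are absolute. With $u_i=t-n_\omega\cdot X_i$, we introduce
$$d_\omega:=\int_{u_2}^{u_1}e_\omega(u)\,du,\qquad\pi:=W_1-W_2-\int_{\Sp}M_{n_\omega}(W_1)d_\omega\,d\omega,$$
$$\ee(t):=\int_{\Sp}\Big(|e_\omega(u_1)|+|e_\omega(u_2)|+\int_0^1|e_\omega(\theta u_1+(1-\theta)u_2)|\,d\theta\Big)d\omega.$$
Each phase $\theta u_1+(1-\theta)u_2$ is at least $t/2$, and its time derivative is at least $1/2$. By Minkowski's inequality and a change of variables,
$$\|\ee\|_{L^1(t_0,t_1)}+\|t^{\frac12}\ee\|_{L^2(t_0,t_1)}\lesssim\delta_0.$$
Moreover $\int|d_\omega|d\omega\le\min(\delta_0,\ee|\xi|)$, so that $|\pi|\lesssim1$ and $|\dot\xi-\pi|\lesssim\ee|\xi|$. Since $\dot d_\omega=\dot u_1e_\omega(u_1)-\dot u_2e_\omega(u_2)$, the difference of the profiles cancels in $\dot\pi$, and
$$\dot\pi=\int_{\Sp}\big(M_{n_\omega}(W_1)-M_{n_\omega}(W_2)\big)\dot u_2e_\omega(u_2)\,d\omega-\int_{\Sp}\big(\dot W_1\cdot\nabla M_{n_\omega}(W_1)\big)d_\omega\,d\omega+h_1-h_2.$$
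Therefore $|\dot\pi|\lesssim\ee|\dot\xi|+(\ee+|h_1|)\ee|\xi|+|h_1-h_2|$. We insert $|\dot\xi|\lesssim|\pi|+\ee|\xi|$ and use $Ht^{-1/2}\le1$. This yields
$$|\dot\xi-\pi|+t|\dot\pi|\lesssim\big(\ee+t\ee^2+Ht^{-\frac32}\big)\big(|\xi|+t|\pi|\big)+g.$$
The first factor has integral $O(\delta_0)$, so Lemma \ref{ode} applies if $\delta_0$ is small. At time $t_1$ we have $d_\omega=0$ and thus $\pi=\dot\xi$.
\end{proof}

\section{Bootstrap assumptions and strategy of the proof}\label{sec4}

Let $(f_0,F_0)$ be as in Theorem \ref{th1}, with $q\ge10$ and $\epsilon\le\delta\le1$. Until the end of Section \ref{sec6}, implicit constants may depend on $(\Lambda,J)$, whereas $C_0$ denotes absolute constants. For $R\in2^{\mathbb N}$, let
$$S_R:=\{R\le1+|x|+|v|<2R\},\qquad\rho_R:=\rho_{S_R},\qquad\epsilon_R:=\epsilon R^{-q}.$$
We write $A\lesssim_RB$ if $A\lesssim R^nB$ for an absolute exponent $n$, independent of $q$. We write $A\approx_RB$ if the reverse inequality also holds.

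Let $e$ be the profile of $\Fl$ and $c_j:=2^{j/2}\|\nabla\Fl(0)\|_{L^2(D_j)}$. Splitting $\rho_0$ at $|x|=2^{j-1}$ and using the $L^2$ boundedness of $\nabla^2\Delta^{-1}$, we get $c_j\le2^{j/2}\|\nabla F_0\|_{L^2(D_j)}+C_0\epsilon2^{-j}$. Lemma \ref{planewave} then gives
\begin{equation}\label{tail}
\|e\|_{L^1(\R\times\Sp)}\lesssim1,\qquad\int_{\Sp}\Big(\|e\|_{L^1(u\ge2^J)}+\|u^{\frac12}e\|_{L^2(u\ge2^J)}\Big)d\omega\le C_0\delta.
\end{equation}
We record the distribution of the $c_j$ in the function
$$\eta(t):=t^{-\frac12}+\sum_{j\ge0}c_j\min\big(2^{-j}t,2^jt^{-1}\big)^{\frac12}.$$
It is bounded on $[1,+\infty[$, tends to $0$, and satisfies $\eta(\lambda t)\le\max(\lambda,\lambda^{-1})^{1/2}\eta(t)$. For $U\ge1$,
\begin{equation}\label{eta}
\int_1^\infty\eta(t)\frac{dt}t\lesssim1,\qquad U^{\frac12}\|\nabla\Fl(0)\|_{L^2(|x|\ge U)}+\|e\|_{L^1([U,2U]\times\Sp)}\lesssim\eta(U).
\end{equation}

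Let $\tau_0:=1+\max(t-|x|,0)$ and $T<T^*$. We assume that, for all points $P=(t,x)$ and $P'$ of $[0,T]\times\R^3$ such that $\tau_0:=\tau_0(P)\le\tau_0(P')$,
\begin{align}
|\Fp(P)|&\le(1+t)^{-1}\tau_0^{-1},\label{boot1}\\
|\Fp(P)-\Fp(P')|&\le|P-P'|\,\tau_0^{-\frac52}+\eta(\tau_0)\tau_0^{-2}.\label{boot2}
\end{align}
In Section \ref{sec5} we deduce the decay of $\rho_R$. In Section \ref{sec6} we recover \eqref{boot1}-\eqref{boot2} with an extra factor $C\epsilon$. We start with the consequences of \eqref{boot1} for one characteristic.

\begin{Pro}\label{onechar}
There are $c\gtrsim1$ and $1\le T_R\lesssim_R1$ such that, for $z\in S_R$ and $t\in[0,T]$,
\begin{equation}\label{support}
V^0\lesssim R,\qquad|X|\le2R+(1-cR^{-2})t,\qquad|\Fp(t,X)|\lesssim_R(1+t)^{-2}.
\end{equation}
The hyperbolic length of $V$ on $[T_R,T]$ is at most $C_0\delta$. For $t\ge T_R$, its length on $[t,2t]\cap[0,T]$ is $\lesssim_R\eta(t)$.
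\end{Pro}
\begin{proof}
Let $\Gamma=\sup_{[0,T]}V^0$. Then $t-|X|\ge t/(2\Gamma^2)-2R$, so \eqref{boot1} gives $\int_0^T|\Fp(t,X)|dt\le\log(1+8R\Gamma^2)+1$. By \eqref{length}, \eqref{tail} and Gr\"onwall's lemma, $\Gamma\lesssim R+\log\Gamma$. Hence $\Gamma\lesssim R$, and \eqref{support} follows.

Choose $T_R\lesssim_R1$ such that $\int_{T_R}^T|\Fp(t,X)|dt\le\delta$ and such that $t-|X|\ge ct/(2R^2)\ge2^J$ for $t\ge T_R$. For these times, all the phases $u_\omega$ lie in $[ct/(2R^2),2t]$. We conclude by integrating \eqref{length}, using \eqref{tail} and \eqref{eta}.
\end{proof}

\section{The decay of the particle density}\label{sec5}

\begin{Pro}\label{density}
On $[0,T]\times\R^3$, we have $\rho_R\lesssim_R\epsilon_R\tau_+^{-3}$.
\end{Pro}
\begin{proof}
The function $f$ is bounded by $\epsilon_R$ along the characteristics issued from $S_R$, and these stay in $|x|\le2R+t$. It is thus enough to show that two of them which meet at a time $\bar t\le T$ satisfy
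\begin{equation}\label{diam}
|V_1(\bar t)-V_2(\bar t)|\lesssim_R(1+\bar t)^{-1}.
\end{equation}
By \eqref{support}, we may assume that $\bar t$ exceeds any given quantity which is $\lesssim_R1$.

We apply the boost, fixing the origin, which brings $V_1(\bar t)$ to rest. Its Lorentz factor is $O(R)$. In the rest of the proof, $t$, $X_i$, $W_i$ and the fields refer to the new frame, and $t_1\approx_R\bar t$ is the new time of the meeting. The two events of former time $T_R$ have new coordinates $O(RT_R)$. We fix $t_0\lesssim_R1$ much larger than $RT_R/\delta$, and we may assume $t_1>t_0$.

After these events, each $W_i$ varies by at most $C_0\delta$, by Proposition \ref{onechar}. Since $W_1(t_1)=0$, we get $|W_1|\le C_0\delta$ and $|X_1(t)|\le C_0\delta t$ on $[t_0,t_1]$. As $X_2(t_1)=X_1(t_1)$, the mean velocity of the second particle is at most $C_0\delta$, so the same bounds hold for $W_2$ and $X_2$.

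We may also require $t_0\gg R2^J$. By \eqref{invariance} and \eqref{tail}, if the absolute constant $\delta$ is small enough, then $G=\Fl$ and the curves $X_i$ are as in Proposition \ref{pair}, with $h_i=\J(W_i)\Fp(t,X_i)$. At the points $(t,X_i(t))$, the original weight $\tau_0$ is $\approx_Rt$. Hence \eqref{boot1}-\eqref{boot2} give
$$|h_1|\lesssim_Rt^{-2},\qquad|h_1-h_2|\lesssim_Rt^{-2}|\dot\xi|+t^{-\frac52}|\xi|+t^{-2}\eta(t),$$
with constants independent of $t_0$. The remaining hypotheses therefore hold, after increasing $t_0\lesssim_R1$, with $H\lesssim_R1$ and $g\lesssim_R\eta(t)/t$. Proposition \ref{pair} and \eqref{eta} yield $t_1|W_1-W_2|(t_1)\lesssim_R1$. Going back to the original frame, we obtain \eqref{diam}.
\end{proof}

\section{Improvement of the bounds on the electromagnetic field}\label{sec6}

We denote by $F_R^T$, $F_R^S$ and $F_R^D$ the contributions of $S_R$ to \eqref{LW}. For $z\in S_R$ we have $|t-|x|-s_*|\le|X(s_*)|$. Together with \eqref{support}, this shows that
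\begin{equation}\label{retarded}
s_*\ge0\ \Longrightarrow\ |X(s_*)|\lesssim_R1+s_*\approx_R\tau_-,\qquad\qquad t-|x|>2R\ \Longrightarrow\ s_*>0.
\end{equation}

\subsection{The radiation terms}

\begin{Pro}\label{radiation}
We have $|F_R^S|+|F_R^D|\lesssim_R\epsilon_R\,\eta(\tau_-)\tau_+^{-1}\tau_-^{-1}$.
\end{Pro}
\begin{proof}
The term $F_R^D$ vanishes unless $\tau_-\le1+2R$, and it is an integral over a surface of area $O(\min(t,R)^2)$. This gives its bound.

For $F_R^S$ we use \eqref{flux}. Let $\Omega'$ be the set of the positions $X(s_*)$, for $z\in S_R$ with $s_*>0$. By \eqref{retarded}, it lies in a ball centered at $0$ of radius $\lesssim_R\tau_-$, and $\rho_R\lesssim_R\epsilon_R\tau_-^{-3}$ at the corresponding points of the cone. Hence
$$\big\||x-y|^{-1}\rho_R(t-|x-y|,y)\big\|_{L^{6/5}(\Omega')}\lesssim_R\epsilon_R\frac{\tau_-^{-3+\frac52}}{\tau_-+|x|}\lesssim\epsilon_R\tau_-^{-\frac12}\tau_+^{-1}.$$
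By H\"older's inequality, it remains to prove that $\|\widetilde F\|_{L^6(\Omega')}\lesssim_R\tau_-^{-1/2}\eta(\tau_-)$. The part $\Fp$ contributes $\lesssim_R\tau_-^{-3/2}$, by \eqref{support}. For $\Fl$, we use the first bound of Lemma \ref{cone} if $\tau_-\lesssim_R1$. Otherwise, \eqref{support} and \eqref{retarded} give $\Omega'\subset\Omega$ for some $U\approx_R\tau_-$, and we use the second bound together with \eqref{eta}.
\end{proof}

\subsection{The Coulomb term}

\begin{Pro}\label{coulomb}
We have $|F_R^T|\lesssim_R\epsilon_R\tau_+^{-2}$. If $\tau_0=\tau_0(P)\le\tau_0(P')$ and $h=|P-P'|$, then
$$|F_R^T(P)-F_R^T(P')|\lesssim_R\epsilon_R\big(h\tau_0^{-\frac52}+\eta(\tau_0)\tau_0^{-2}\big).$$
\end{Pro}
\begin{proof}
If $|Y|\le\tau_+/4$, then $1+\max(s_*,0)+|X(s_*)|\ge\tau_+/2$. By \eqref{flux}, Proposition \ref{density} and $\mu(S_R)\lesssim_R\epsilon_R$,
\begin{equation}\label{distrib}
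\mu\big(S_R\cap\{|Y|\le r\}\big)\lesssim_R\epsilon_R\min(1,r/\tau_+)^3.
\end{equation}
Lemma \ref{kernel} gives the first estimate, which implies the second one when $h\ge\tau_0^{1/2}$.

Let $h\le\tau_0^{1/2}$, and mark with a prime the quantities attached to $P'$. The function $s\mapsto s+|x-X(s)|$ has slope at least $cR^{-2}$, so $|s_*-s_*'|+|Y-Y'|\lesssim_Rh$. We claim that
$$|W(s_*)-W(s_*')|\lesssim_R\eta(\tau_0).$$
This is clear if $\tau_0\lesssim_R1$, since $\eta(\tau_0)\ge\tau_0^{-1/2}$. Otherwise, by \eqref{retarded}, both retarded times are $\approx_R\tau_0$ and larger than $T_R$, and Proposition \ref{onechar} applies.

Lemma \ref{kernel}, with $L=\tau_0$, now gives
$$|F_R^T(P)-F_R^T(P')|\lesssim_R\epsilon_R\big(\tau_0^{-3}h\log(2+\tau_0/h)+\eta(\tau_0)\tau_0^{-2}\big).$$
To conclude, note that $h\log(2+\tau_0/h)\lesssim(1+h)\tau_0^{1/2}$.
\end{proof}

\subsection{End of the proof of Theorem \ref{th1}}

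We fix $q$ larger than all the exponents of $R$ met so far, and we sum over $R$. Since $\eta(t)t^{-2}$ is decreasing and $\tau_0\le\tau_-\le\tau_+$, Propositions \ref{radiation} and \ref{coulomb} give \eqref{boot1}-\eqref{boot2} with a factor $C\epsilon$. This is at most $\frac12$ if $\epsilon_0$ is small.

For $T=0$, we have $\Fp=F^T$, and these improved bounds hold without any bootstrap assumption. On bounded time intervals, $\Fp$ is bounded and uniformly continuous, while the right hand sides of \eqref{boot1}-\eqref{boot2} are bounded below. By continuity, \eqref{boot1}-\eqref{boot2} thus hold for all $T<T^*$. As $\Fl$ is bounded, so is $F$, and $T^*=+\infty$. The two decay estimates follow by summing Propositions \ref{density}, \ref{radiation} and \ref{coulomb}.

By Proposition \ref{onechar}, each curve $V$ has finite length, so it converges. Let $x=ty$ with $|y|<1$. Since $\eta\to0$, we have $t^2(F^S+F^D)\to0$. For each $z$, we have $s_*/t\to\varsigma$ and $Y/t\to y-\varsigma\widehat V_\infty$, where $\varsigma>0$ solves $1-\varsigma=|y-\varsigma\widehat V_\infty|$. By \eqref{distrib}, the limit of $Y/t$ is nonzero $\mu$-almost everywhere, and $t^2|Y|^{-2}$ is bounded in $L^{5/4}(S_R,\mu)$. Vitali's theorem gives the limit of $t^2F_R^T$, and we sum over $R$ by dominated convergence.\hfill$\square$

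\section{Perturbations of dispersive solutions}\label{sec7}

Let $(f_0,F_0)$ be an initial data set such that $f_0$ and the linear part of $F_0$ are compactly supported. Let $\frac23<\gamma\le1$ and $\frac12+\frac\gamma4<\lambda\le1$, so that $\lambda>\frac23$. We consider a perturbation with $\|G_0\|_\gamma\le1$, the associated vacuum solution $G$, and the solution $(f,F)$ with data $(f_0,F_0+G_0)$. We assume that, on $[0,T]$,
\begin{equation}\label{boot3}
|v|\le\Gamma\ \text{ on the support of }f,\qquad\rho\le A(1+t)^{-3\lambda}.
\end{equation}
Constants may now depend on $(f_0,F_0,\Gamma,A,\gamma,\lambda)$, but not on $G_0$ or $T$. Unless otherwise stated, characteristics are issued from the support of $f_0$.

Fix $\theta<1$ larger than $\Gamma/\sqrt{1+\Gamma^2}$, and let $\Co:=\{|x|\le\theta t\}$. There are $c>0$ and $t_*\ge2$ such that the following holds for $t\ge t_*$. The particles lie in $\Co$. At the points of $\Co$, we have $F=G+\Fp$ by Huygens' principle, $F^D=0$, and $s_*\ge ct$. At these points, Lemma \ref{kernel} thus applies with $Q\lesssim1$ and $L=t^\lambda$.

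\subsection{The modified velocity and the field estimates}

Let $a$ be given by Lemma \ref{planewave} for $G$. Along a characteristic, and for $t\ge t_*$, set
$$\widetilde W:=W-\int_{\Sp}M_\omega(W)a(u_\omega,\omega)\,d\omega,\qquad\sa:=\int_{\Sp}|a(u_\omega,\omega)|\,d\omega,\qquad\ee:=\int_{\Sp}|e(u_\omega,\omega)|\,d\omega.$$
The term linear in $G$ cancels in the derivative of $\widetilde W$, so
\begin{equation}\label{modified}
|\widetilde W-W|\lesssim\sa,\qquad\Big|\frac d{dt}\widetilde W-\J(W)\Fp\Big|\lesssim\sa\,(\ee+|\Fp|).
\end{equation}
Let $b_k:=\|G_0\|_{H^1(|x|\ge(1-\theta)2^k)}$, so that $\sum_k2^{k\gamma/2}b_k\lesssim1$. We have $u_\omega\ge(1-\theta)t$ and $\dot u_\omega\ge1-\theta$. On $\{t\ge2^k\}$, the $L^2$ norms of $\sa$ and $\ee$ and the supremum of $\sa$ are therefore $O(b_k)$. It follows that
\begin{equation}\label{ae}
\sa(t)\lesssim t^{-\frac\gamma2},\qquad\int_t^T\sa\ee\,ds\lesssim t^{-\gamma},\qquad\int_{t_*}^t(\sa+s\,\sa\ee)\,ds\lesssim t^{1-\gamma}.
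\end{equation}

\begin{Lem}\label{late}
For $t\in[t_*,T]$, each velocity $W$ oscillates by $O(t^{-\gamma/2})$ on $[t,T]$. Moreover, in $\Co$,
$$|\Fp(t,x)|\lesssim t^{-2\lambda},\qquad|\Fp(t,x)-\Fp(t,x')|\lesssim t^{-3\lambda}\log(t)|x-x'|+t^{-2\lambda-\frac\gamma2}.$$
\end{Lem}
\begin{proof}
On bounded time intervals, $\Fp$ is bounded by Gr\"onwall's lemma, so we may assume that $t$ is large. Lemma \ref{kernel} gives $|F^T|\lesssim L^{-2}$. By the Cauchy-Schwarz inequality, \eqref{flux} and the last bound of Lemma \ref{cone},
$$\int_{|Y|\le r}|G(s_*,X(s_*))|\,d\mu\lesssim\min(1,r/L)^{\frac32}L^{-\frac32}r^{\frac12}t^{-\frac\gamma2}.$$
We divide by $r$ and sum over dyadic $r$. Adding the contribution of $\Fp$, we get
\begin{equation}\label{FS}
|F^S(t,x)|\lesssim L^{-2}t^{-\frac\gamma2}+L^{-1}\sup_{\Co\cap\{ct\le s\le t\}}|\Fp|.
\end{equation}
In the estimate of $\sup t^{2\lambda}|\Fp|$, the last term can be absorbed since $L^{-1}$ is small. Hence $|\Fp|\lesssim t^{-2\lambda}$, and then $|F^S|\lesssim t^{-2\lambda-\gamma/2}$.

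As $2\lambda-1>\gamma/2$, the bound on the oscillation of $W$ follows from \eqref{modified}-\eqref{ae}. With $h=|x-x'|$, Lemma \ref{kernel} then gives
$$|F^T(t,x)-F^T(t,x')|\lesssim L^{-3}h\log(2+L/h)+L^{-2}t^{-\frac\gamma2}.$$
We conclude using $h\log(2+L/h)\lesssim(1+h)\log t$ and $\lambda>\gamma/2$.
\end{proof}

More can be said when the radiation has left the plasma.

\begin{Lem}\label{box}
Assume that $G_0=0$ and that \eqref{boot3} holds for all times. Then the solution is dispersive. Moreover, let $(X_*,V_*)$ be issued from a point $z_*$ such that $f_0(z_*)>0$. There is $\ell_0>0$ such that, for all large $T$,
$$|x-X_*(T)|+T|v-V_*(T)|\le\ell_0\quad\Longrightarrow\quad f(T,x,v)\ge\tfrac12f_0(z_*).$$
\end{Lem}
\begin{proof}
We first show that, for $P,P'\in\Co$ with times $t_*\le t\le t'$, and with $h=|P-P'|$,
\begin{equation}\label{loglip}
|F(P)-F(P')|\le Ct^{-3\lambda}h\log(2+t/h).
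\end{equation}
Let $C(T)$ be the best constant for $t'\le T$, which is finite by smoothness. If $h\ge L$, Lemma \ref{late} gives a uniform constant. If $h\le L$, the retarded times differ by $O(h)$ and the retarded velocities by $O(ht^{-2\lambda})$. Lemma \ref{kernel}, applied to $F^T$ and $F^S$, then gives \eqref{loglip} with a constant $O(1+L^{-1}C(T))$. Using this for large $t$, and smoothness for bounded $t$, we see that $C(T)$ is bounded.

By \eqref{loglip}, the difference $\xi$ of two characteristics satisfies
\begin{equation}\label{xi}
|\ddot\xi|\lesssim t^{-2\lambda}|\dot\xi|+t^{-3\lambda}|\xi|\log(2+t/|\xi|).
\end{equation}
If they meet at time $t_1$, we apply Lemma \ref{ode} from a large fixed time, with $\pi=\dot\xi$ and $k=g=C(t^{-2\lambda}+t^{1-3\lambda}\log t)$. We get $t_1|\dot\xi(t_1)|\lesssim1$, so $\rho\lesssim t^{-3}$ and the solution is dispersive. We can now take $\lambda=1$.

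Let $\xi$ be the difference between the characteristic passing through $(T,x,v)$ and $X_*$. Set $D=|\xi-t\dot\xi|+t|\dot\xi|$, so that $D(T)\lesssim\ell_0$. Fix a large $t_0$. As long as $D\le1$ on $[t,T]\subset[t_0,T]$, this characteristic stays in $\Co$ with a speed less than $\theta$, and \eqref{xi} gives
$$D(t)\le D(T)+2\int_t^Ts|\ddot\xi|\,ds\le D(T)+C\int_t^Ts^{-\frac32}D\,(1+|\log D|)\,ds.$$
By Osgood's lemma, $\sup_{[t_0,T]}D\to0$ as $\ell_0\to0$, uniformly in $T$. We conclude by the continuity of $f(t_0,\cdot)$.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}

Since $\gamma>\frac23$, we can fix $\frac12+\frac\gamma4<\lambda<\gamma$. We choose $\Gamma$ and $A$ such that the unperturbed solution satisfies \eqref{boot3} with $\Gamma-1$ and $A/2$. Assume that the perturbed one satisfies \eqref{boot3} on $[0,T]$.

Consider two characteristics meeting at $t_1\le T$, and set $\xi=X_1-X_2$, $\pi=\widetilde W_1-\widetilde W_2$. By \eqref{modified} and Lemma \ref{late}, they satisfy the differential inequality of Lemma \ref{ode} with
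$$k=C\big(t^{-2\lambda}+t^{1-3\lambda}\log t\big),\qquad g=C\Big(t^{1-2\lambda-\frac\gamma2}+\sum_{i=1,2}(\sa_i+t\,\sa_i\ee_i)\Big).$$
The function $k$ is integrable, so this lemma applies from a large time $t_0$ independent of $G_0$. As $1-2\lambda-\frac\gamma2<-\gamma$, \eqref{ae} gives $|\pi(t_1)|\lesssim t_1^{-\gamma}$. At the meeting point the two particles have the same phases, so
$$|W_1-W_2|\le|\pi|+Ct_1^{-\frac\gamma2}|W_1-W_2|.$$
Hence $|W_1-W_2|\lesssim t_1^{-\gamma}$ for large $t_1$, and $\rho\le C_1(1+t)^{-3\gamma}$ on $[0,T]$.

We now choose $t_2$, independent of $G_0$, with two properties. First, $C_1(1+t)^{-3\gamma}\le\frac A2(1+t)^{-3\lambda}$ for $t\ge t_2$. Secondly, the momenta oscillate by at most $\frac14$ after $t_2$, which Lemma \ref{late} allows. If $\epsilon_0$ is small, then by continuous dependence the solution exists on $[0,t_2]$ and satisfies \eqref{boot3} there with $\Gamma-\frac12$ and $\frac34A$. Both assumptions \eqref{boot3} are thus strictly improved, so they persist and the solution is global.

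If $G_0$ is compactly supported, we apply Lemma \ref{box} with $F_0+G_0$ in place of $F_0$.\hfill$\square$

\section{Focusing of the plasma by incoming radiation}\label{sec8}

\subsection{Construction of a lens}

Fix $N\ge1$. Let $\mathcal P$ be the space of the polynomials on $\R^3$ of degree at most $N+1$, modulo constants. Consider the vector potentials $\mathbf A=\nabla\times Z$, where $\Box Z=0$ and $Z$ has $C_c^\infty$ data. Each of them defines a vacuum solution $(-\partial_t\mathbf A,\nabla\times\mathbf A)$. Let $\mathfrak j(\mathbf A)\in\mathcal P$ be the Taylor polynomial at $x=0$ of $\int_\R|\mathbf A(t,x)|^2dt$.

\begin{Lem}\label{jets}
Every element of $\mathcal P$ is a linear combination of such $\mathfrak j(\mathbf A)$ with nonnegative coefficients.
\end{Lem}
\begin{proof}
Otherwise, there is a linear form $\mathcal L\ne0$ on $\mathcal P$ such that $\mathcal L(\mathfrak j(\mathbf A))\ge0$ for all $\mathbf A$. For a solution of the wave equation, Kirchhoff's formula and Hardy's inequality give $\int_\R|\phi(t,x)|^2dt\lesssim\|\nabla_{t,x}\phi(0)\|_{L^2}^2$. By density, $\mathcal L(\mathfrak j(\mathbf A))\ge0$ thus holds whenever $Z$ has $H^\infty$ data. This is the case for
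$$Z=\int_{\Sp}\Big(\psi'(t-\omega\cdot x)b_1(\omega)\pm\psi'(t-s-\omega\cdot x)b_2(\omega)\Big)d\omega,$$
where $\psi\in C_c^\infty(\R)\setminus\{0\}$, $s\in\R$ and the $b_i$ are smooth. Indeed, the Fourier transforms of its data are rapidly decaying and $O(|\xi|^{-1})$ near $0$.

Let $n$ be a unit vector orthogonal to $\omega_1,\omega_2\in\Sp$. We let $-\omega\times b_i$ concentrate to $n\,\delta_{\omega_i}$. Then $\int|\mathbf A|^2dt$ converges smoothly near $x=0$ to a constant $\pm2\kappa(s+(\omega_2-\omega_1)\cdot x)$, where $\kappa$ is the autocorrelation of $\psi''$. As both signs are allowed,
$$\sum_{k=1}^{N+1}\frac{\kappa^{(k)}(s)}{k!}\mathcal L\big((\xi\cdot x)^k\big)=0\qquad\text{for all }s\in\R,\ |\xi|\le2.$$
The derivatives of a nonzero compactly supported function are linearly independent, and the $(\xi\cdot x)^k$ span $\mathcal P$. Hence $\mathcal L=0$, a contradiction.
\end{proof}

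\begin{Pro}\label{lens}
There are $t_1,C>0$ and, for all small $\nu>0$, a vacuum solution $G^\nu$ with the following properties.
\begin{itemize}
\item The family $\nu^{-1/2}G^\nu(0)$ is bounded in $C_c^\infty(\R^3)$.
\item $G^\nu$ vanishes on $\{t+|x|\le2\}$ and on $\{t-|x|\ge t_1-3\}$.
\item The trajectory $X(t;x)$ in the field $G^\nu$, starting at rest from $x$ at time $0$, satisfies
$$|X(\nu^{-1};x)-X(\nu^{-1};0)|\le C|x|^{N+1}\qquad\text{for }|x|\le\tfrac12.$$
\end{itemize}
\end{Pro}
\begin{proof}
By Lemma \ref{jets}, there are $\mathbf A_1,\dots,\mathbf A_p$ such that the $\mathfrak j(\mathbf A_i)$ generate $\mathcal P$ as a convex cone. Applying this to $|x|^2-\sum\mathfrak j(\mathbf A_i)$, we find $\alpha^0\in[1,+\infty[^p$ such that $\sum\alpha_i^0\,\mathfrak j(\mathbf A_i)=|x|^2$.

By Huygens' principle, we can translate the $\mathbf A_i$ in time so that they vanish on $\{t+|x|\le2\}$ and have disjoint supports in $\R\times B(0,2)$. They also vanish on $\{t-|x|\ge t_1-3\}$ for some $t_1$. For $\alpha$ near $\alpha^0$, let $\mathbf A_\alpha=\sum\sqrt{\alpha_i}\,\mathbf A_i$. Then $\mathfrak j(\mathbf A_\alpha)=\sum\alpha_i\,\mathfrak j(\mathbf A_i)$.

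The motion in the potential $\sqrt\nu\mathbf A_\alpha$ has the Hamiltonian $(1+|\Pi-\sqrt\nu\mathbf A_\alpha|^2)^{1/2}$, and $\Pi=0$ initially. On $[0,t_1]$, the flow depends smoothly on $(\sqrt\nu,\alpha,x)$. For $|x|\le1$, we get in any $C^k$ norm
$$X=x+O(\sqrt\nu),\qquad\Pi=O(\nu),\qquad\dot\Pi=-\frac\nu2\nabla|\mathbf A_\alpha|^2(t,x)+O(\nu^{\frac32}).$$
At time $t_1$ we have $\Pi=V$, and the image of $\{\Pi=0\}$ is a Lagrangian graph. With $y=X(t_1;x)-X(t_1;0)$, we can therefore write
$$V(t_1;x)=\nabla S_{\alpha,\nu}(y),\qquad S_{\alpha,\nu}(y)=-\frac\nu2\int_\R|\mathbf A_\alpha(t,y)|^2dt+O(\nu^{\frac32}).$$

After $t_1$ the particles are free. They would all meet at time $\nu^{-1}$ if $S_{\alpha,\nu}$ were equal to
$$S_\nu^*(y):=\sqrt{(\nu^{-1}-t_1)^2-|y|^2}=\mathrm{constant}-\frac\nu2|y|^2+O(\nu^2).$$
The Taylor polynomial of $-\frac2\nu(S_{\alpha,\nu}-S_\nu^*)$, seen in $\mathcal P$, is continuous in $\alpha$. As $\nu\to0$, it converges uniformly to the surjective affine map $\sum(\alpha_i-\alpha_i^0)\,\mathfrak j(\mathbf A_i)$. By Brouwer's theorem, it vanishes at some $\alpha$ near $\alpha^0$ when $\nu$ is small. For this $\alpha$, we have $|\nabla S_{\alpha,\nu}-\nabla S_\nu^*|\lesssim\nu|y|^{N+1}$, which gives the last property.
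\end{proof}

\subsection{The effect of one lens on a dispersive solution}

\begin{Pro}\label{step}
Let $(f_0,F_0)$ be the data of a dispersive solution with $f_0\ne0$. Let $\frac23<\gamma<1$, $\sigma=\frac{3\gamma-2}4$ and $N\ge\sigma^{-1}$. There are positive constants $c$, $p_0$ and $C_k$, $k\in\mathbb N$, such that the following holds for all large $T$ and
$$\max\big(p_0T^{-1},T^{-\gamma-\sigma}\big)\le\nu\le T^{-\gamma}/\log T.$$
There is a perturbation $G_0$, supported in $\{cT\le|x|\le3T\}$ and with $\|G_0\|_{H^k}\le C_k\sqrt\nu$, such that the solution with data $(f_0,F_0+G_0)$ is dispersive and satisfies, at some time $t_f\in[T,2T]$,
$$t_f^3\,\|\rho(t_f)\|_{L^\infty}\ge c\,(T\nu)^{3-\frac3N}.$$
\end{Pro}
\begin{proof}
Let $(X_*,V_*)$ be a characteristic of the unperturbed solution, as in Lemma \ref{box}. Let $G$ be the field which equals $G^\nu$ in an inertial frame centered at $(T,X_*(T))$ in which $V_*(T)$ is at rest. The Lorentz factor of this frame is bounded.

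By Huygens' principle, $G_0=G(0)$ is supported in a shell $\big||x-X_*(T)|-T\big|\lesssim1$. The conservation of the Sobolev norms gives $\|G_0\|_{H^k}\lesssim\sqrt\nu$. In particular $\|G_0\|_\gamma\lesssim(\log T)^{-1/2}$. For large $T$, Theorem \ref{th2} shows that the perturbed solution is dispersive, and that Lemma \ref{late} applies to it with $\lambda=\gamma$, uniformly in $(T,\nu)$.

Let $\ell=(T\nu)^{-1/N}$. Then $\ell\ge T^{-\sigma}$, and $\ell$ is as small as we wish if $p_0$ is large. Consider the particles which satisfy $|x-X_*(T)|+T|v-V_*(T)|\le\ell$ at time $T$. They lie in the backward cone on which $G$ vanishes, where the two solutions coincide. By Lemma \ref{box}, their total charge is $\gtrsim\ell^6T^{-3}$.

To each of them we associate an ideal trajectory, which passes through $(T,x)$ with momentum $V_*(T)$ and only feels the field $G$. These are the trajectories of Proposition \ref{lens}, with starting points $O(\ell)$. Hence they all lie within $O(\ell^{N+1})$ of one point at a time $t_f$ such that $t_f-T\approx\nu^{-1}$. We have $t_f\le2T$ if $p_0$ is large.

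There is a constant $C_2$ such that, after the time $T+C_2$, the ideal and the true trajectories lie in the forward cone on which $G$ vanishes. Up to this time, by Gr\"onwall's lemma, their positions and velocities differ by $O(\ell/T+T^{-2\gamma})=O(\ell/T)$.

Let $\xi$ be the difference of two true trajectories, and let $\xi_{\mathrm{id}}$ be the difference of the corresponding ideal ones. On $[T+C_2,t_f]$, the function $\xi_{\mathrm{id}}$ is affine and of size $O(\ell)$. Lemma \ref{late} gives $|\dot\xi|\lesssim T^{-\gamma/2}$ and, as long as $|\xi|\le1$,
$$|\ddot\xi|\lesssim T^{-2\gamma}|\dot\xi|+T^{-3\gamma}\log T+T^{-\frac{5\gamma}2}\lesssim T^{-\frac{5\gamma}2}.$$
Since $\nu^{-1}\le T^{\gamma+\sigma}$, we obtain
$$|\xi-\xi_{\mathrm{id}}|\lesssim\frac\ell{T\nu}+\frac{T^{-\frac{5\gamma}2}}{\nu^2}\le\frac{\ell+T^{-\sigma}}{T\nu}\le2\ell^{N+1}.$$
The condition $|\xi|\le1$ therefore persists up to $t_f$. At that time, all our particles lie in a ball of radius $O(\ell^{N+1})$. Thus $T^3\|\rho(t_f)\|_{L^\infty}\gtrsim\ell^{6-3(N+1)}=(T\nu)^{3-3/N}$.
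\end{proof}

\subsection{End of the proof of Theorem \ref{th3}}

We construct dispersive solutions $(f^n,F^n)$ by induction, starting from the given one. The $n$-th is obtained from the previous one by adding a perturbation $G_0^n$ given by Proposition \ref{step}, with parameters $(N_n,T_n,\nu_n)$. With constants independent of $(T_n,\nu_n)$, we have
$$\|G_0^n\|_{m,k+n}^2\lesssim\nu_n\max_{2^j\le3T_n}m_j.$$
We choose the parameters as follows, and we call $t_n$ the focusing time.
\begin{itemize}
\item For a general sequence $m_j=o(2^j)$, we take $\gamma=\frac9{10}$, so that $\gamma+\sigma>1$, together with $N_n=6$ and $\nu_n=p_n/T_n$. The constant $p_n$ is fixed so large that $t_n^3\|\rho^n(t_n)\|_{L^\infty}\ge n$.
\item For $m_j=2^{\gamma j}$, we take $N_n\ge\max(n,\sigma^{-1})$ and $\nu_n=T_n^{-\gamma}/\log T_n$. For large $T_n$, this gives $\|\rho^n(t_n)\|_{L^\infty}\ge t_n^{-3\gamma-3/n}$.
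\end{itemize}
In both cases $\|G_0^n\|_{m,k+n}\to0$ as $T_n\to+\infty$, so we can require this norm to be at most $2^{-n}\epsilon$. Then $G_0=\sum_{n\ge1}G_0^n$ satisfies the bounds of the theorem.

Let $f_0$ be supported in $|x|\le R_0$. In view of the support of $G_0^n$, we can also require that $T_n\ge2T_{n-1}$ and that the vacuum solution $G^n$ vanishes on $\{0\le t\le2T_{n-1},\ |x|\le R_0+t\}$. On $[0,2T_n]$, the fields $G^i$ with $i>n$ then vanish on the support of $f^n$. Consequently, $(f^n,F^n+\sum_{i>n}G^i)$ solves the VM system on this interval, with data $(f_0,F_0+G_0)$. By uniqueness, the solution with these data is global and $\rho(t_n)=\rho^n(t_n)$ for all $n$.\hfill$\square$

\end{document}
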